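\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Links with no symplectically fillable large surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Li and Wu asked whether all sufficiently large Dehn surgeries along a link in $S^3$ bound Stein domains. We show that the answer is no. If a link consists of three or more parallel copies of the right-handed trefoil with pairwise linking number one, then none of its sufficiently large surgeries carries even a weakly fillable contact structure. These 3-manifolds are irreducible, carry tight contact structures, and bound negative-definite 4-manifolds. The obstruction is a count of rational curves. We also show that large surgeries along two parallel copies are symplectically fillable.
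\end{abstract}

\maketitle

\section{Introduction}

Stein fillable contact structures are strongly fillable, strongly fillable ones are weakly fillable, and weakly fillable ones are tight. On a rational homology sphere, weak and strong fillability coincide \cite{OO,El}. We call a closed oriented 3-manifold \emph{fillable} if it carries a positive, weakly symplectically fillable contact structure.

Lisca \cite{Li} found the first manifold that is not fillable. Lecuona and Lisca \cite{LL} determined all Seifert fibered examples, and hyperbolic examples appear in \cite{KT,LiLiu,DLW}. All these examples have the same explanation. They are L-spaces, so their fillings would be negative-definite \cite{OSz}, and they bound no negative-definite 4-manifold.

Ding, Li and Wu observed that, for the knots and links they studied, Stein fillings appear once the surgery coefficients are large. Motivated also by Stipsicz's high surgery conjecture for tight contact structures \cite{St}, they asked the following.

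\begin{question}[{\cite[Question 1.21]{DLW}}]\label{q}
Let $L$ be a $k$-component link in $S^3$. Must $S^3_{r_1,\dots,r_k}(L)$ bound a Stein domain when all the rational numbers $r_i$ are large enough?
\end{question}

They answered it positively for the Whitehead link, the Borromean rings, and several infinite families of knots and links. Building on \cite{CET}, Mark and Tosun \cite{MT} showed that a Legendrian knot has a fillable positive contact surgery exactly when its transverse push-off bounds a symplectic disk in a filling. This gives fillable large surgeries on all positive braid knots. It also gives particular tight contact structures on large surgeries that are not fillable, but it does not address the other contact structures on those manifolds.

Our main result is a negative answer to Question~\ref{q}. Let $K$ be the right-handed trefoil. Let $L_k=K_1\cup\dots\cup K_k$ consist of $k$ parallel copies of $K$ taken with framing $1$. Thus $L_k$ is the $(k,k)$-cable of $K$.

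\begin{theorem}\label{main}
Let $k\geq3$, and let $r_1,\dots,r_k>1$ be rational numbers with
\begin{equation}\label{large}
\sum_{i=1}^k\frac1{r_i-1}\leq\frac1{10}.
\end{equation}
Then $S^3_{r_1,\dots,r_k}(L_k)$ admits no weakly symplectically fillable contact structure. In particular, no surgery along $L_3$ with $r_1,r_2,r_3\geq31$ is fillable.
\end{theorem}

The assumption $k\geq3$ is necessary.

\begin{proposition}\label{two}
The manifold $S^3_{r_1,r_2}(L_2)$ is fillable for all rational $r_1,r_2\geq5$.
\end{proposition}

Large surgeries along any link bound negative-definite 4-manifolds (Lemma~\ref{definite}), so the usual obstruction cannot prove Theorem~\ref{main}. We obtain the following consequence.

\begin{corollary}\label{cor}
There are infinitely many irreducible rational homology spheres which carry tight contact structures and bound smooth negative-definite 4-manifolds, but are not fillable.
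\end{corollary}

\begin{remark}
To our knowledge, these are the first irreducible manifolds that bound negative-definite 4-manifolds and are not fillable. By \cite{LL}, no Seifert fibered space behaves this way. Our examples are graph manifolds with two Seifert pieces.
\end{remark}

The proof of Theorem~\ref{main} reduces to a statement about a single transverse link. Up to transverse isotopy, there is a unique transverse right-handed trefoil with self-linking number $1$ \cite{EH2}. Choose a tubular neighborhood $S^1\times D^2$ of it with framing $1$. Let $\mathcal T_k$ be the union of the circles $S^1\times\{z_i\}$, where $z_1,\dots,z_k$ are distinct points close to $0$. This link is well defined up to transverse isotopy.

We say that a transverse link in the standard $S^3$ \emph{bounds positive disks} if its components bound immersed symplectic disks in the standard $B^4$ whose intersections and self-intersections are all positive transverse double points.

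\begin{theorem}\label{nodisks}
If $k\geq3$, then $\mathcal T_k$ does not bound positive disks.
\end{theorem}

In Section~\ref{s:tori} we show that every tight contact structure on a manifold as in Theorem~\ref{main} contains a convex torus of slope $1$ around the trefoil. In Section~\ref{s:disks} we use this torus to turn any filling into positive disks for $\mathcal T_k$. In Section~\ref{s:count} we close up these disks to $k$ pseudoholomorphic spheres in a rational surface. Their number is bounded by the number of singular members of a family of affine cubics $v^2=u^3+au+c$ with $a\neq0$ fixed, which is two. Proposition~\ref{two} and Corollary~\ref{cor} are proved in Section~\ref{s:exist}.

Our argument needs three components, and it does not settle the question for knots \cite[Question 1.17]{DLW}.

\begin{question}
Does Question~\ref{q} have a positive answer for links with at most two components, or for hyperbolic links?
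\end{question}

\section{Preliminaries}

\subsection{Convex tori}
Contact structures are positive and cooriented. The \emph{slope} of a convex torus is that of its dividing curves. A convex torus is \emph{standard} if it has exactly two dividing curves. We use the following parts of Honda's classification.

\begin{theorem}[\cite{H1}]\label{honda}
Let $X$ be a thickened torus or a solid torus, with a tight contact structure and convex boundary. For a solid torus, regard the meridian as the inner boundary slope.
\begin{enumerate}
\item The orientation determines a direction in which slopes turn as one crosses $X$. Every rational slope in the open arc from the inner to the outer boundary slope is realized by a standard torus parallel to the boundary. A thickened torus that is not minimally twisting contains such tori of every slope. A solid torus contains no boundary-parallel convex torus of meridional slope.
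\item Suppose that the boundary is standard and that $X$ is minimally twisting or is a solid torus. The shortest Farey path along the above arc cuts $X$ into basic slices, except that the first piece of a solid torus is a standard neighborhood of a Legendrian core. The signs of the slices determine the contact structure, and they may be permuted within a continued fraction block. The structure is universally tight exactly when all signs agree. In that case it is obtained from a $T^2$-invariant structure by perturbing the boundary.
\item If a basic slice is subdivided into basic slices, they all have its sign. The two stabilizations of a Legendrian knot split off basic slices of opposite signs from its standard neighborhood.
\end{enumerate}
\end{theorem}

Let $Z=(P\times S^1)\cup V_1\cup\dots\cup V_\ell$ be Seifert fibered over a disk, where $P$ is a disk with $\ell$ holes and the $V_i$ are solid tori. Choose a section over $P$. Orient its boundary curves so that the outer one is homologous to the sum of the inner ones. On a torus parallel to $\partial V_i$ or $\partial Z$, the curve $n\,[\text{section}]+a\,[\text{fiber}]$ has \emph{height} $a/n$. The height of a convex torus is that of its dividing curves. We orient the fibers so that heights decrease as one moves away from the core of $V_i$, or outward near $\partial Z$.

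A \emph{Legendrian fiber} is a Legendrian knot which is a regular fiber after an isotopy of the fibration. Its \emph{twisting} is its contact framing minus its fibration framing. On a standard torus of height $a/n$, with $n>0$ and $\gcd(a,n)=1$, the vertical ruling curves have twisting $-n$.

We use two standard operations \cite[Section 3]{H1}, \cite{EH1}. First, suppose such a ruling curve is joined by a vertical annulus to a Legendrian fiber of twisting $-n'$, where $0\leq n'<n$. The \emph{imbalance principle} gives a bypass on the annulus. Attaching it produces a standard torus whose height has a smaller denominator.

Second, call a convex vertical annulus between ruling curves \emph{balanced} if all its dividing curves run from one boundary component to the other. Suppose the tori $\partial V_i$ are standard of heights $a_i/n$ in lowest terms, and are joined in a chain by $\ell-1$ balanced annuli. Edge rounding gives a convex torus parallel to $\partial Z$, of height
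\begin{equation}\label{round}
\frac{a_1+\dots+a_\ell+\ell-1}{n}.
\end{equation}
This torus is standard if the fraction is in lowest terms.

\begin{theorem}[{\cite[Section 4.3]{H2}, \cite[Section 4]{Gi}}]\label{invariant}
Let $P$ be a compact oriented surface with nonempty boundary. Let $\xi$ be a tight contact structure on $P\times S^1$ which is $S^1$-invariant near the boundary, and whose boundary tori are standard with vertical dividing curves. Then $\xi$ is isotopic, relative to the boundary, to an $S^1$-invariant contact structure.
\end{theorem}

Now let $P$ be a pair of pants, and consider a basic slice in a collar of a boundary torus of $P\times S^1$. We compare signs in different collars by evaluating the relative Euler class on a vertical annulus across the slice. The annulus is oriented by the fibers and the direction pointing into $P$.

\begin{lemma}\label{glue}
Let $P$ be a pair of pants. Let $X=P\times S^1$ carry a tight contact structure in which every boundary-parallel thickened torus is minimally twisting. Suppose that two boundary tori $T_1,T_2$ are standard, of heights $a_1/n$ and $a_2/n$ in lowest terms. Suppose also that $X=X'\cup C_1\cup C_2$, where $C_i$ is a collar of $T_i$ and all components of $\partial X'$ are standard of height $\infty$. If all the basic slices of $C_1$ and $C_2$ have the same sign, then there is a balanced annulus from $T_1$ to $T_2$.
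\end{lemma}

\begin{proof}
Results of this kind go back to \cite{EH1,GS}. For $n=1$, after a change of section, \cite[Lemma 2.8]{GLS} says that one can remove a collar of the third boundary torus so that no Legendrian fiber of twisting $0$ remains. Any convex vertical annulus between rulings of $T_1$ and $T_2$ in the remainder is balanced.

For general $n$, we may assume by Theorem~\ref{invariant} that the structure on $X'$ is invariant. Form $\overline X$ from the quotient $X'/\mathbb Z_n$ by attaching, for $i=1,2$, a basic slice of the given sign with boundary heights $a_i$ and $\infty$. The $n$-fold fiberwise cover of this slice is universally tight and minimally twisting. It has the same sign, and has standard boundary of heights $a_i/n$ and $\infty$. By Theorem~\ref{honda}(2), it is $C_i$.

Hence $X$ is a fiberwise cover of $\overline X$. An overtwisted disk in $\overline X$, or a boundary-parallel layer that is not minimally twisting, would lift to one in $X$. So the case $n=1$ applies to $\overline X$, and the preimage of a balanced annulus is balanced.
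\end{proof}

\subsection{Symplectic 4-manifolds}

\begin{theorem}[Gromov and McDuff, see {\cite[Theorem 9.4.2]{MS}}]\label{gromov}
Let $W$ be a connected symplectic 4-manifold with no symplectic $(-1)$-spheres. Suppose that $W$ is the union of a compact set and an end identified symplectically with the exterior of a ball in $\mathbb R^4$. Then there is a symplectomorphism $W\to\mathbb R^4$ which agrees with this identification outside a compact set.
\end{theorem}

The next lemma is a well-known consequence of automatic transversality.

\begin{lemma}\label{auto}
A simple $J$-holomorphic sphere with $c_1=1$ in an almost complex 4-manifold is regular if and only if it is immersed. In that case it is a positively oriented isolated point of the moduli space of unparametrized spheres.
\end{lemma}

\begin{proof}
The cokernel of the linearized operator is that of the normal operator \cite[Section 3]{We}. The latter is a real Cauchy--Riemann operator on a line bundle of degree $-1-z$, where $z$ counts critical points with multiplicity. Its index is $-2z$, so regularity forces $z=0$. In degree $-1$, every real Cauchy--Riemann operator over the sphere is invertible \cite{HLS}. Thus an immersed sphere is regular, and its linearized operator can be deformed to a complex linear one through surjective operators. This gives the sign.
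\end{proof}

We also use the fact that positive transverse intersections of symplectic surfaces can be made symplectically orthogonal by a local isotopy \cite[Lemma 2.3]{Go}. The surfaces are then holomorphic for some tame almost complex structure.

\section{Non-existence of fillable contact structures}

Fix $k\geq3$ and coefficients $r_i$ as in Theorem~\ref{main}, and put $Y=S^3_{r_1,\dots,r_k}(L_k)$. View the $K_i$ as circles $S^1\times\{\mathrm{pt}\}$ in a tubular neighborhood of $K$ with framing $1$, and let $T_0$ be the boundary of this neighborhood. Then $Y=M\cup_{T_0}N$, where $M$ is the trefoil exterior and $N$ is the surgered neighborhood.

On tori isotopic to $T_0$, the curve $p\mu+q\lambda$ has slope $s=p/q$, where $\mu,\lambda$ are the meridian and Seifert longitude of $K$. Slopes increase as one moves from $N$ toward $M$. Both pieces are Seifert fibered over a disk.
\begin{itemize}
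\item The fibers of $N$ have slope $1$. With a punctured meridian disk as section, the slope $s$ has height $1/(s-1)$. The meridians of the surgery solid tori $V_1,\dots,V_k$ have heights $x_i=1/(r_i-1)$.
\item The fibers of $M$ have slope $6$. We choose a section for which the slope $s$ has height $1/(6-s)$, and the meridians of the two singular fibers have heights $1/2$ and $-1/3$.
\end{itemize}
The rational linking matrix of the surgery has determinant $(1+\sum x_i)\prod(r_i-1)$. Hence every surgery on $L_k$ with all $r_i>1$ is a rational homology sphere.

\subsection{A convex torus of slope one}\label{s:tori}

\begin{lemma}\label{twist}
Let $Z$ be Seifert fibered over a disk as in Section 2, with meridian heights $h_1,\dots,h_\ell$, and let it carry a tight contact structure. If $Z$ contains a Legendrian fiber of twisting $0$, then it contains a boundary-parallel convex torus of height $\infty$.

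Otherwise, let $-n<0$ be the maximal twisting and put $a_i=\lceil nh_i\rceil-1$. Then each $a_i$ is coprime to $n$, and $Z$ contains a boundary-parallel convex torus of height \eqref{round}. This torus is standard if \eqref{round} is in lowest terms.
\end{lemma}

\begin{proof}
In the first case, take a boundary-parallel vertical torus through the fiber and make it convex relative to the fiber.

In the second case, fix a fiber of twisting $-n$. Take the $V_i$ to be standard neighborhoods of Legendrian cores, disjoint from that fiber. By the imbalance principle and maximality, we can thicken $V_i$ until its boundary has height $b_i/n$ in lowest terms. The height $\infty$ does not occur in $V_i$, so $b_i/n<h_i$ and $b_i\leq a_i$. Shrink $V_i$ until its boundary is standard of height $a_i/n$. Maximality forces $\gcd(a_i,n)=1$.

Join the $V_i$ in a chain by convex vertical annuli between ruling curves. Each annulus is balanced, since otherwise its core could be realized with twisting greater than $-n$. Now apply \eqref{round}.
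\end{proof}

For $M$, the height \eqref{round} is $(\lceil n/2\rceil-\lfloor n/3\rfloor-1)/n$. It equals $0$ for $n\leq4$ and $1/5$ for $n=5$. For $n\geq6$ it is nonnegative and at most $(n+1)/(6n)<1/5$. In terms of slopes, this gives the following alternative.

\begin{quote}
$(*)$ Every tight contact structure on $M$ contains a boundary-parallel convex torus which has slope $6$, or has slope in $[-\infty,1)$, or is standard of slope $1$.
\end{quote}

The next proof adapts the argument of Etnyre and Honda for the Poincar\'e sphere \cite{EH1}. The change of sign in its last case is taken from the proof of \cite[Proposition 2.9]{GLS}.

\begin{lemma}\label{trefoil}
Suppose $M$ carries a tight contact structure with standard boundary of slope $2$, and contains a Legendrian fiber of twisting $0$. Then it contains a boundary-parallel standard torus of slope $1$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{honda}(1), every thickened torus parallel to $\partial M$, or surrounding a singular fiber, is minimally twisting. So Lemma~\ref{glue} is available throughout.

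In this proof we reverse the sign of heights on tori parallel to $\partial M$. Thus $\partial M$ has height $-1/4$, and slope $1$ has height $-1/5$. The three ends of the complement of the singular fibers now play symmetric roles. By \eqref{round}, a balanced annulus between tori of heights $a/n$ and $b/n$ at two ends produces a torus of height
\begin{equation}\label{sym}
-\frac{a+b+1}{n}
\end{equation}
at the third end.

Use the fiber of twisting $0$ and the imbalance principle to find disjoint neighborhoods $U_1,U_2$ of the singular fibers and a collar $U_3$ of $\partial M$, whose complement has standard boundary of height $\infty$. Their basic slices are bounded by tori of the following heights:
\[
U_1:\ 0,\ \infty;\qquad
U_2:\ -\tfrac12,\ -1,\ \infty;\qquad
U_3:\ -\tfrac14,\ -\tfrac13,\ -\tfrac12,\ -1,\ \infty.
\]
Each list is a continued fraction block, so its signs may be permuted. The first tori listed for $U_1$ and $U_2$ bound standard neighborhoods of Legendrian cores. By stabilizing, we can extend these two lists inward to
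\[
\tfrac25,\ \tfrac13,\ 0,\ \infty\qquad\text{and}\qquad-\tfrac25,\ -\tfrac12,\ -1,\ \infty,
\]
with any signs we like on the added slices. Below, the slices of $U_i$ are those of the original lists.

\emph{Claim. For any such choice of $U_1,U_2,U_3$, at most two slices of $U_3$ have the sign of the slice of $U_1$.}

Otherwise Lemma~\ref{glue} applies to the heights $1/3$ in $U_1$ and $-1/3$ in $U_3$. By \eqref{sym}, it gives a torus of height $-1/3$ around the second singular fiber. This is the meridian, contradicting tightness.

We may assume that the slice of $U_1$ is positive. By the Claim, $U_3$ has at least two negative slices.

\emph{Case 1. Both slices of $U_2$ are positive.} Apply Lemma~\ref{glue} to the heights $2/5$ in $U_1$ and $-2/5$ in $U_2$. We obtain a standard torus of height $-1/5$ parallel to $\partial M$, contrary to our assumption.

\emph{Case 2. Both slices of $U_2$ are negative.} Apply the lemma to the height $-1/2$ in both $U_2$ and $U_3$. We obtain a torus of height $1/2$ around the first singular fiber. This is again the meridian.

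\emph{Case 3. The slices of $U_2$ have different signs, and $U_3$ has a positive slice.} Apply the lemma to the heights $0$ in $U_1$ and $-1$ in $U_3$. We obtain a solid torus containing $U_2$, with standard boundary of height $0$. Its layer from height $-1/2$ through $\infty$ to $0$ is a basic slice, since $-1/2$ and $0$ are Farey neighbors. This layer contains both slices of $U_2$, contradicting Theorem~\ref{honda}(3).

\emph{Case 4. The slices of $U_2$ have different signs, and all slices of $U_3$ are negative.} Put the negative slice of $U_2$ outermost, and apply the lemma to the height $-1$ in both $U_2$ and $U_3$. We obtain a solid torus around the first singular fiber with standard boundary of height $1$. Its meridian has height $1/2$, so it is a standard neighborhood of a Legendrian knot.

Stabilizing this knot splits off a basic slice from height $0$ through $\infty$ to $1$, and we may choose its sign. So this solid torus contains a new $U_1$ whose slice is negative. Thicken the two tori of height $-1$ in its complement to obtain new $U_2$ and $U_3$. The new $U_3$ still contains the three negative slices between heights $-1/4$ and $-1$. This contradicts the Claim.
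\end{proof}

\begin{proposition}\label{slopeone}
Every tight contact structure on $Y$ contains a standard torus of slope $1$ isotopic to $T_0$.
\end{proposition}

\begin{proof}
We first find a convex torus $T'$ isotopic to $T_0$ with slope in $[1,3/2]$. If some isotopic copy of $N$ contains a Legendrian fiber of twisting $0$, then Lemma~\ref{twist} gives one of slope $1$.

Otherwise, choose an isotopic copy of $N$ whose maximal twisting $-n$ is as large as possible. Lemma~\ref{twist} gives a convex torus $T'$ of slope
\[
s=1+\frac{n}{a_1+\dots+a_k+k-1},\qquad a_i=\lceil nx_i\rceil-1\geq0.
\]
If $n=1$, then all $a_i$ vanish and $s=1+1/(k-1)\leq3/2$, as required.

Suppose $n\geq2$. Since $a_i$ is coprime to $n$, we have $1\leq a_i<nx_i$. By \eqref{large},
\[
5\leq\sum a_i+k-1<2\sum a_i<\frac n5,
\]
so $6<s\leq1+n/5$. Apply $(*)$ on the $M$ side of $T'$. Between $T'$ and the resulting torus, slopes increase from $s$ at least as far as $\infty$. Hence there is a standard torus of integer slope $m\in(s,s+1]$. Its ruling curves of slope $1$ are fibers of a larger copy of $N$. Their twisting is $-(m-1)$, and $m-1\leq1+n/5<n$. This contradicts the choice of $n$.

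So $T'$ has slope in $[1,3/2]$. Apply $(*)$ on its $M$ side. If we obtain a standard torus of slope $1$, we are done. Otherwise the slopes increase from that of $T'$ at least as far as $6$. We therefore find a standard torus of slope $2$, and a convex torus of slope $6$ on its $M$ side. The latter provides a Legendrian fiber of $M$ with twisting $0$, and Lemma~\ref{trefoil} applies.
\end{proof}

\subsection{From fillings to symplectic disks}\label{s:disks}

The next lemma is a form of Gay's handle attachment along a transverse knot \cite{Ga}, as used in \cite{CET,MT}. We give a proof because we need the symmetry of the model.

\begin{lemma}\label{cut}
Let $(Y',\xi)$ be a weakly fillable contact rational homology sphere. Let $V\subset Y'$ be a solid torus with standard boundary whose Farey path, as in Theorem~\ref{honda}(2), has exactly three vertices $m_0,m_1,m_2$. Replace $V$ by the tight solid torus with the same boundary and meridian $m_1$.

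The result has a weak filling containing a properly embedded symplectic disk, whose boundary is a positively transverse core of the new solid torus. The contact structure on that solid torus is invariant under a free circle action with orbits of slope $m_2$, and the core is an orbit. The construction can be performed simultaneously on disjoint solid tori, and it then gives disjoint disks.
\end{lemma}

\begin{proof}
Consider $\alpha=d\theta+\rho^2d\varphi$ on $S^1\times\mathbb R^2$, with $m_0=\partial_\varphi$ and $m_1=\partial_\varphi-\partial_\theta$. Then $m_2=jm_1-m_0$ for some $j\geq2$. The solid torus $V$ has only one basic slice. By Theorem~\ref{honda}(2), it is the model $\{\rho^2\leq j/(j-1)\}$ for one of the two orientations of its core, with the boundary slightly perturbed. The perturbation can be chosen invariant in the direction $m_2$.

Extend $\alpha$ to a contact form on $Y'$. Take a strong filling \cite{OO,El}, and complete it by an end $([t_0,\infty)\times Y',d(e^t\alpha))$. Over $V$, put $p=e^t$ and $q=e^t\rho^2$. The symplectic form is $dp\wedge d\theta+dq\wedge d\varphi$, and $p-q$ generates a free circle action in the direction $m_1$.

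Fix $c>e^{t_0}$. The closed set $\{p-q\geq c\}$ lies in the end, over $\{\rho<1\}$. Perform the symplectic cut \cite{Le} which deletes $\{p-q>c\}$ and collapses the orbits in $\{p-q=c\}$. The collapsed hypersurface becomes a symplectic plane. Now truncate the end at $e^t=C$, where $C\gg c$. The new boundary is obtained from $Y'$ by deleting $\{\rho^2<1-c/C\}$ and collapsing the curves of slope $m_1$.

Let $\chi(\rho)$ equal $1$ for $\rho\leq1$ and $0$ near $\partial V$. For large $C$, the form
\[
\alpha_C=d\theta+\Big(\rho^2+\frac cC\chi(\rho)\Big)d\varphi,
\]
extended by $\alpha$, descends to a contact form on the new boundary. Indeed, near the new core it is $d(\theta+\varphi)+w\,d\varphi$, where $w=\rho^2-1+c/C$ is a squared radial coordinate. The symplectic form restricts to $C\,d\alpha$, and $\alpha_C\wedge d\alpha>0$. So we have a weak filling.

The truncated plane is a disk whose boundary is the new core, oriented by $d(\theta+\varphi)$. The form $\alpha_C$ is torus invariant, which gives the circle action. The construction takes place over $V$, so it can be done over several disjoint solid tori at once.
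\end{proof}

\begin{proposition}\label{disks}
If $Y$ is fillable, then $\mathcal T_k$ bounds positive disks.
\end{proposition}

\begin{proof}
\emph{Step 1. A filling of $S^3$.} Fix a weakly fillable contact structure on $Y$. By Proposition~\ref{slopeone}, we may assume that $T_0$ is standard of slope $1$. Then $N$ contains a Legendrian fiber of twisting $0$. So we may take each $V_i$ to have standard boundary of height $\infty$.

Since $0<x_i<1$, the Farey path of $V_i$ has at least three vertices and ends with $0,\infty$. If it has more than three, apply Lemma~\ref{cut} to the smaller solid torus given by its first three vertices. This deletes the first vertex of the path. The new meridian still has height in $(0,1)$, so we again have a weakly fillable rational homology sphere. Repeat until every path has three vertices, and then apply the lemma to all the $V_i$ simultaneously.

Height $0$ is the meridian of $K_i$. We therefore obtain a weak filling $(W,\omega)$ of a contact structure on $S^3$, which must be the standard one. It contains disjoint symplectic disks bounded by a positively transverse link $\mathcal L$. As an unoriented smooth link, $\mathcal L$ is $L_k$.

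\emph{Step 2. The link $\mathcal L$ bounds positive disks.} This step follows \cite[Theorem 2.6]{MT}. Write $\omega|_{S^3}=d\beta$, and let $\alpha$ be a contact form. As in \cite{El}, attach $[0,\infty)\times S^3$ with the form $d(g(t)\beta+t\alpha)$, where $g$ decreases from $1$ to $0$ and vanishes for large $t$. Its square is
\[
2\,dt\wedge(\alpha+g'\beta)\wedge(g\,d\beta+t\,d\alpha).
\]
If $|g'|$ is small, this is positive, and $[0,\infty)\times\mathcal L$ is symplectic. Extend the disks by these cylinders and smooth the corners. We obtain a symplectic manifold $\widehat W$ which is $\mathbb R^4$ at infinity, containing $k$ disjoint symplectic planes which are cones over $\mathcal L$ at infinity.

Blowing down a maximal collection of disjoint symplectic $(-1)$-spheres gives a minimal manifold \cite{Mc}, which is $\mathbb R^4$ by Theorem~\ref{gromov}. So the classes of these spheres form a basis of $H_2(\widehat W)$.

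Choose a tame almost complex structure $J$ which makes the planes holomorphic. Take it to be cylindrical at infinity, for a contact form having the components of $\mathcal L$ as Reeb orbits, and generic away from the planes and the end. By the maximum principle, closed $J$-curves remain in a fixed compact set. None is contained in a plane, so all of them meet the region where $J$ is generic. McDuff's argument \cite[Lemma 3.1]{Mc} then represents the exceptional classes by disjoint embedded $J$-spheres.

These spheres intersect the planes positively. Perturb the planes to make the intersections transverse and orthogonal, and blow down the spheres. Near each blown-down point, the planes become distinct complex lines. A further perturbation leaves only positive transverse double points. The blown-down manifold has $b_2=0$, so Theorem~\ref{gromov} identifies it with $\mathbb R^4$, preserving the end. Intersecting with a large ball gives positive disks for $\mathcal L$. In particular, the components of $\mathcal L$ have nonnegative pairwise linking numbers.

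\emph{Step 3. The link $\mathcal L$ is $\mathcal T_k$.} In $S^3$, the torus $T_0$ bounds $D^2\times S^1$, the union of $P\times S^1$ and the new solid tori. By Lemma~\ref{cut} and Theorem~\ref{invariant}, we may assume that the contact structure on it is $S^1$-invariant, and that $\mathcal L$ consists of the fibers over points $z_1,\dots,z_k$.

Let $\Gamma\subset D^2$ be the set of points whose fibers are Legendrian. It is the dividing set of a meridian disk. It has two endpoints because $T_0$ is standard, and it has no closed components because the structure is tight. So $\Gamma$ is a single arc.

Fibers over opposite sides of $\Gamma$ receive opposite transverse orientations, and hence have linking number $-1$. By Step 2, all the $z_i$ lie on the same side. Within that side, move them close to one point $z$. The fiber over $z$ is a transverse push-off of a fiber over $\Gamma$. The latter is a Legendrian trefoil with Thurston--Bennequin number $1$, and its rotation number is $0$ by the Bennequin inequality. So the fiber over $z$ has self-linking number $1$, and $\mathcal L$ is transversely isotopic to $\mathcal T_k$.
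\end{proof}

\subsection{Counting rational curves}\label{s:count}

Fix a small $\varepsilon>0$, and consider the cubics
\[
Q_c=\{v^2=u^3-3\varepsilon^2u+c\}\subset\mathbb C^2,\qquad c\in\mathbb C.
\]
For $c=\pm2\varepsilon^3$, the curve $Q_c$ is rational with a node at $(\pm\varepsilon,0)$. For all other $c$ it is smooth of genus one. In $\mathbb{CP}^2$, these cubics have a common flex on the line at infinity, where any two meet with multiplicity nine.

Blow up eight times at the successive common points of the cubics, and call the resulting complex surface $(S,J_0)$. Let $D=S\setminus\mathbb C^2$. Its components are the proper transform $E_0$ of the line at infinity and the proper transforms $E_1,\dots,E_8$ of the exceptional curves. They form a basis of $H_2(S)$.

The closures of the $Q_c$ lie in the class $F$ dual to $c_1(S)$, and
\[
F^2=1,\qquad F\cdot E_8=1,\qquad F\cdot E_j=0\quad(0\leq j\leq7).
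\]
The member of the pencil at $c=\infty$ is
\begin{equation}\label{infinity}
3E_0+2E_1+4E_2+6E_3+5E_4+4E_5+3E_6+2E_7+E_8.
\end{equation}
This pencil is the complete linear system $|F|$. Indeed, $F$ restricts to a line bundle of degree one on a smooth member, so $h^0(S,F)\leq2$. Thus the normalizations of the two nodal cubics are the only $J_0$-holomorphic spheres in the class $F$.

Let $B\subset\mathbb C^2$ be the closed unit ball, and let $B'$ be the open ball of radius $2$. Choose a K\"ahler form $\Omega$ on $S$ which equals the Fubini--Study form on $B'$. Let $\mathcal J$ be the space of $\Omega$-tame almost complex structures which equal $J_0$ outside $B'$.

\begin{lemma}\label{count}
For every $J\in\mathcal J$, there are at most two immersed $J$-holomorphic spheres in the class $F$.
\end{lemma}

\begin{proof}
Let $\mathcal M(J)$ be the space of unparametrized $J$-spheres in the class $F$. These spheres are simple, since $F$ is primitive, and they have index $0$. Each of them meets $B'$. Otherwise it would be $J_0$-holomorphic, hence one of the two nodal cubics, and both of these meet $B'$.

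We claim that the union of the spaces $\mathcal M(J)$ over a compact path in $\mathcal J$ is compact. Consider a Gromov limit of such spheres. The curves $E_j$ are holomorphic for every $J\in\mathcal J$. A nonconstant component $A$ of the limit which does not lie in $D$ satisfies $A\cdot E_j\geq0$ for all $j$. These numbers are not all zero, because $[A]\neq0$ and the $E_j$ span $H_2(S)$. By \eqref{infinity}, $F\cdot A\geq1$.

The class $F$ is also nonnegative on each $E_j$, and $F^2=1$. So at most one nonconstant component $A$ does not lie in $D$, and such a component has $F\cdot A=1$. Since $E_8$ is the only curve of multiplicity one in \eqref{infinity}, $A$ is disjoint from $E_0,\dots,E_7$. Every other nonconstant component would have to cover one of these eight curves. The limit is connected, so there are no such components, and the limit is a smooth sphere.

The remaining possibility is that the whole limit lies in $D$. Then the spheres in the sequence eventually avoid $B'$, which we have excluded. This proves the claim.

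All the spheres meet $B'$, so transversality can be achieved within $\mathcal J$, both for individual structures and for paths \cite[Chapter 3, Remark 3.2.3]{MS}. Hence the signed count of $\mathcal M(J)$ is the same for all regular $J\in\mathcal J$. By Lemma~\ref{auto}, $J_0$ is regular and all signs are positive. So $\mathcal M(J)$ has exactly two elements whenever $J$ is regular.

For an arbitrary $J\in\mathcal J$, three distinct immersed spheres would each be regular by Lemma~\ref{auto}. They would persist for a nearby regular structure in $\mathcal J$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodisks}]
For small $\varepsilon$, the intersection $Q_0\cap\partial B$ is a small perturbation of the link of the cusp $v^2=u^3$. It is therefore a transverse right-handed trefoil with self-linking number $1$. The closure in $S$ of $Q_0\setminus B$ is an embedded holomorphic disk. Its normal bundle is holomorphically trivial, so we can take $k$ disjoint holomorphic push-offs $\Delta_1,\dots,\Delta_k$ with boundary on $\partial B$.

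Closing up any $\Delta_i$ by a surface in $B$ gives the class $F$. Since the $\Delta_i$ are disjoint, their boundaries have pairwise linking number $F^2=1$. Thus $\bigcup\partial\Delta_i$ represents $\mathcal T_k$.

Suppose some representative of $\mathcal T_k$ bounds positive disks. Extend them by cones to planes in $\mathbb R^4$. A transverse isotopy extends to a contact isotopy of $S^3$. Its lift to $\mathbb R^4\setminus\{0\}$ is Hamiltonian, and can be cut off near the origin. Also, $(B,\Omega)$ is radially symplectomorphic to a standard ball. After applying the isotopy and rescaling, we obtain positive disks in $(B,\Omega)$ bounded by $\bigcup\partial\Delta_i$.

Glue these disks to the $\Delta_i$, and smooth the corners inside $B'$. This gives $k$ distinct immersed symplectic spheres in the class $F$. They have only positive transverse double points, and they are holomorphic near $S\setminus B'$. After making the double points orthogonal, we can choose $J\in\mathcal J$ for which all $k$ spheres are holomorphic. Lemma~\ref{count} gives $k\leq2$.
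\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $Y$ were fillable, then $\mathcal T_k$ would bound positive disks by Proposition~\ref{disks}. This contradicts Theorem~\ref{nodisks}.
\end{proof}

\section{Existence of negative-definite and symplectic fillings}\label{s:exist}

We use the following observation from Kirby calculus. Suppose the components of a link bound disjoint disks in a blow-up of $B^4$, with self-intersection numbers $-n_i$ relative to the Seifert framings. For a rational number $r_i\geq n_i$, write
\[
r_i=b_1-\cfrac1{b_2-\cfrac1{\ddots-\cfrac1{b_l}}},\qquad b_2,\dots,b_l\geq2.
\]
Then $b_1\geq n_i$, and the inequality is strict if $l>1$. By further blow-ups, we can turn the $i$-th disk into a disk of self-intersection $-b_1$, followed by a chain of spheres of squares $-b_2,\dots,-b_l$. The complement of a neighborhood of all these disks and chains has boundary the $(r_1,\dots,r_k)$-surgery along the link.

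\subsection{Negative-definite 4-manifolds}
For knots, the following fact is due to Owens and Strle \cite{OS}.

\begin{lemma}\label{definite}
All sufficiently large surgeries along any link in $S^3$ bound smooth negative-definite 4-manifolds.
\end{lemma}

\begin{proof}
Choose generically immersed smooth disks in $B^4$ bounded by the link. Blowing up a double point of either sign separates its two sheets. So the link bounds disjoint disks in a blow-up of $B^4$, and the construction above applies. The resulting 4-manifold lies in a negative-definite one. For large coefficients its boundary is a rational homology sphere, so its intersection form is nondegenerate, and hence negative-definite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $S^3_{r,r,r}(L_3)$ for large integers $r$. The first homology has order $(r-1)^2(r+2)$, so these manifolds are distinct. Each of $M$ and $N$ has at least two singular fibers. Hence $T_0$ is incompressible and the manifolds are irreducible. Irreducible toroidal 3-manifolds carry tight contact structures \cite{Co,HKM}. Now apply Theorem~\ref{main} and Lemma~\ref{definite}.
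\end{proof}

\subsection{Two parallel copies}

\begin{proof}[Proof of Proposition~\ref{two}]
The two nodal cubics in $S$ meet transversely at one point, which lies on $E_8$. Perturb one of them symplectically so that they meet $E_8$ at different points. Blow up their intersection point and the two nodes. We obtain two disjoint symplectic spheres of square $1-1-4=-4$, each meeting $D$ once, in $E_8$.

The complement of a regular neighborhood of $D$ is now a blow-up of $B^4$. As in the proof of Theorem~\ref{nodisks}, the two normal disks to $E_8$ have boundary $L_2$ and induce the framing $1$. The remaining parts of the spheres are therefore disks of self-intersection $-5$.

For $r_1,r_2\geq5$, perform symplectically the blow-ups described at the start of this section. Together with $D$, the resulting chains form a symplectic divisor, whose intersections we may take to be orthogonal. The complement of a neighborhood of this divisor has boundary $S^3_{r_1,r_2}(L_2)$.

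This boundary is a rational homology sphere, so the symplectic form is exact on it. The intersection form of the divisor is not negative-definite, since $F^2=1$. Li and Mak \cite[Theorem 1.3]{LM} show that, under these two conditions, the symplectic form can be deformed so that the divisor has a concave neighborhood. Its complement is a strong filling of $S^3_{r_1,r_2}(L_2)$.
\end{proof}

\end{document}
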